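# Finitely many asymptotic profiles for degenerate parabolic equations with inhomogeneous density on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long time behavior of nonnegative solutions of doubly nonlinear degenerate parabolic equations with a decaying density. The manifold satisfies an isoperimetric inequality and volume growth conditions; no symmetry, curvature bound or Poincaré inequality is assumed. Below the threshold of interface blow up, we prove that every solution of finite mass is asymptotic to a sum of finitely many fixed profiles, each rescaled according to the mass it eventually carries. The number of profiles is bounded explicitly in terms of the isoperimetric constant, and it may exceed the number of ends.

## 1. Introduction

### 1.1. Statement of the problem and general assumptions

This paper concerns nonnegative solutions of
$$\rho(x)u_t-\operatorname{div}(u^{m-1}|\nabla u|^{p-2}\nabla u)=0\quad\text{in }M\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{1.1}$$
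Here $M$ is a complete connected Riemannian manifold of dimension $N$ and infinite volume, and $N>p>1$, $p+m>3$. Put
$$q=p+m-2>1,\qquad \ell=\frac q{p-1},\qquad \gamma=\frac1{q-1}.$$
After multiplying time by a constant, the equation takes the form used below:
$$\rho u_t=\operatorname{div}F(u^\ell),\qquad F(U)=|\nabla U|^{p-2}\nabla U. \tag{1.2}$$

Let $\mu$ be the Riemannian measure, $d(x)$ the distance from a fixed point, $B_R=\{d<R\}$ and $V(R)=\mu(B_R)$. We write $d\nu=\rho\,d\mu$, and $\|\cdot\|$ is the norm of $L^1(\nu)$.

We adopt the general assumptions of Andreucci and Tedeev [1]. Every bounded Lipschitz open set $E$ satisfies
$$|\partial E|_{N-1}\ge g(\mu(E)), \tag{1.3}$$
where $g$ is nondecreasing and $v^{(N-1)/N}/g(v)$ is continuous and nondecreasing. For all $R,s>0$,
$$V(2R)\le CV(R),\qquad g(V(R))\ge c_1\frac{V(R)}R,\qquad \int_0^s\frac{dv}{V^{(-1)}(v)^p}\le \frac{Cs}{V^{(-1)}(s)^p}. \tag{1.4}$$
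The density is a bounded, positive, nonincreasing function of $d(x)$, with $\rho(2R)\ge c\rho(R)$.

Finally, we require the function which governs the speed of propagation in [1] to grow at least like a power. That is, for some $\varepsilon_0>0$,
$$\Psi(R):=R^p\rho(R)^qV(R)^{q-1}\ \ge\ c\,(R/r)^{\varepsilon_0}\Psi(r),\qquad R>r\ge1. \tag{1.5}$$
These assumptions are in force throughout. In $\mathbb R^N$ with $\rho=(1+|x|)^{-\alpha}$, condition (1.5) reads
$$\alpha<\alpha_*:=\frac{N(q-1)+p}{q}.$$
It thus includes the critical density $\alpha=p$ and the range $p<\alpha<\alpha_*$, where universal bounds hold. For $\alpha>\alpha_*$ the interface blows up and mass is lost [15, 26].

Let us recall what is known about asymptotic profiles. In $\mathbb R^N$ with constant density, solutions approach the Barenblatt solution of the same mass [11, 18]. The study of variable densities began with [17]. For $p=2$ and power-like densities the profiles were found in [24, 22, 16]; see also [10] for the doubly nonlinear equation. Hyperbolic space is treated in [27]. These results rest on a symmetry of the space, which supplies a candidate profile.

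On general manifolds the available results, to our knowledge, estimate the size of the solution and of its support [1, 2, 12, 13, 14, 25]. They do not say which features of $u_0$ are still visible for large times.

For linear diffusions that question is governed by bounded harmonic functions, as in [8]. Finite dimensionality theorems for harmonic functions are due to Li and Tam [20], Colding and Minicozzi [5], and Li [19]. This route uses duality and linear algebra, and neither is available when $p\ne2$.

Our goal is to prove that the long time behavior of (1.1) is nevertheless finite dimensional, and to describe it.

### 1.2. Solutions and conservation of mass

As in [1], solutions are obtained from Dirichlet problems on an exhaustion of $M$. Let $\mathcal S$ be the class of solutions whose data are nonnegative, bounded and of bounded support. We use the following known facts about $u,v\in\mathcal S$.

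**(S1)** If $\operatorname{supp}u_0\subset B_{R_0}$, $R\ge4R_0$ and $\Psi(R)\ge Ct\|u_0\|^{q-1}$, then $\operatorname{supp}u(t)\subset B_R$. Moreover $\|u(t)\|=\|u_0\|$ for all $t$ [1, Theorems 1.4 and 1.2].

**(S2)** The function $t\mapsto\|(u(t)-v(t))_+\|$ is nonincreasing, and $u\le\sup u_0$; see [23, 6].

**(S3)** The function $u_\lambda(x,t)=\lambda u(x,\lambda^{q-1}t)$ is the solution with datum $\lambda u_0$. Consequently $t^\gamma u$ is nondecreasing in $t$, and $\|u_t\|\le2\gamma\|u_0\|/t$ [3].

**(S4)** We have $u^\ell\in L^\infty_{\rm loc}(0,\infty;W^{1,p})$ and $u\in W^{1,1}_{\rm loc}(0,\infty;L^1(\nu))$. For a.e. $t$, (1.2) may be tested with any bounded function in $W^{1,p}_{\rm loc}$.

For (S4), recall that the standard energy estimate gives $\partial_tu^{(\ell+1)/2}\in L^2$ for positive times. Hence, for a.e. $x$, the monotone function $t^\gamma u(x,t)$ is continuous, and locally absolutely continuous where it is positive. It is therefore locally absolutely continuous.

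By (S2) the flow extends by continuity to all nonnegative data in $L^1(\nu)$. We call these *solutions of finite mass*.

### 1.3. The asymptotic profiles

**Theorem 1.1.** *There exist an integer $k\ge1$, a measurable partition $M=M_1\cup\dots\cup M_k$, and nonnegative functions $\mathcal U_j(x,t)$ vanishing for $x\notin M_j$, with the following properties. For every solution $u$ of finite mass the limits*
$$\lambda_j(u)=\lim_{t\to\infty}\int_{M_j}u(t)\,d\nu$$
*exist, and, with $\lambda_j=\lambda_j(u)$,*
$$\lim_{t\to\infty}\Big\|u(t)-\sum_{j=1}^k\lambda_j\,\mathcal U_j(\cdot,\lambda_j^{q-1}t)\Big\|=0. \tag{1.6}$$
*Any two solutions of finite mass satisfy*
$$\lim_{t\to\infty}\|u(t)-v(t)\|=\sum_{j=1}^k|\lambda_j(u)-\lambda_j(v)|. \tag{1.7}$$
*The closure of the set of all vectors $(\lambda_1(u),\dots,\lambda_k(u))$ has nonempty interior in $\mathbb R^k$.*

Terms with $\lambda_j=0$ are omitted in (1.6). By the last two statements, the flow remembers exactly $k$ independent parameters of the initial datum. Each $\mathcal U_j$ is the restriction to $M_j$ of a solution in $\mathcal S$.

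### 1.4. The number of profiles

We say that $M$ has *$n$ asymptotic components* if there is $c_0>0$ with the following property. For all $K>1$ and $\varepsilon>0$ there are arbitrarily large $R$ and functions $f_1,\dots,f_n\in W^{1,1}(B_{KR})$, with values in $[0,1]$ and $f_if_j=0$ for $i\ne j$, such that
$$\mu(\{f_j=1\}\cap B_R)\ge c_0V(R),\qquad R\int_{B_{KR}}|\nabla f_j|\,d\mu\le\varepsilon V(R). \tag{1.8}$$
Let $k_*(M)$ be the supremum of such $n$. It does not depend on $p$, $m$ or $\rho$.

**Theorem 1.2.** *With $c_1$ as in (1.4), we have*
$$k\le k_*(M)\le(N/c_1)^N.$$

A Poincaré inequality $\int_{B_R}|f-f_{B_R}|\,d\mu\le CR\int_{B_{CR}}|\nabla f|\,d\mu$ rules out (1.8) with $n=2$. In that case $k=1$, and the asymptotic behavior depends only on the total mass. By [4], this applies when the Ricci curvature is nonnegative.

**Remark 1.3.** We obtain no rate in (1.6), and the borderline case $\alpha=\alpha_*$ is not covered. We do not claim that every vector in $[0,\infty)^k$ is attained.

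### 1.5. Examples

**The Euclidean case.** Let $M=\mathbb R^N$ and $\rho=(1+|x|)^{-\alpha}$, with $0\le\alpha<\alpha_*$. Here $c_1=N$, so Theorem 1.2 gives $k=1$.

The profile can be identified. Put $b=(N-\alpha)(q-1)+p-\alpha>0$ and
$$\mathcal B=t^{-\frac{N-\alpha}b}\Phi(|x|t^{-\frac1b}),\qquad \Phi(s)^{\frac{q-1}{p-1}}=\frac{q-1}{q}\,b^{-\frac1{p-1}}\Big(\int_s^{s_0}r^{\frac{1-\alpha}{p-1}}dr\Big)_+,$$
where $s_0$ is fixed by $\int\mathcal B|x|^{-\alpha}dx=1$. Then $|x|^{-\alpha}\mathcal B_t=\operatorname{div}F(\mathcal B^\ell)$. By scaling, for some $\varepsilon>0$,
$$\int\big||x|^{-\alpha}-\rho\big|\,|\mathcal B_t|\,dx\le Ct^{-1-\varepsilon}.$$
Thus $\mathcal B$ solves (1.2) up to an error which is integrable in time. By $L^1$ contraction, it stays within $Ct_0^{-\varepsilon}$ of the solution which equals $\mathcal B(t_0)$ at time $t_0$. Now (1.7) and (S3) give $\|u(t)-\mathcal B(t)\|\to0$ for every solution of unit mass, radial or not.

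**Several profiles on a manifold with one end.** Take $n$ copies of $\mathbb R^N$, and join them by identical necks of unit size at the points $2^ie_1$, $i\ge4$. Let $\rho=1$. This manifold has one end, and we show that $k=n$.

Functions on each copy can be extended across the holes. Hence the Euclidean isoperimetric inequality holds with a smaller constant, and our assumptions are satisfied. The Poincaré inequality in each copy gives $k_*\le n$.

Let $u^j$ start from a Barenblatt profile of unit mass centered at $-Le_1$ in the $j$-th copy. With $b=N(q-1)+p$, it meets no neck before a time of order $L^b$. Afterwards it meets at most $C\log t$ necks, by (S1). Also $u^j\le Ct^{-N/b}$, by [1, Theorem 1.7].

Apply the Caccioppoli inequality to $-\operatorname{div}F(u^\ell)\le\gamma u/t$. It bounds the flux through each neck by $Ct^{-Nq/b}$. Since $Nq>b$, the mass which ever leaves the $j$-th copy tends to zero as $L\to\infty$.

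So the limiting mutual distances of $u^1,\dots,u^n$ are arbitrarily close to $2$. If $k<n$, two of these solutions would have $\lambda_i\ge1/k$ for the same $i$, and (1.7) would bound their limiting distance by $2-2/k$. Hence $k=n$.

### 1.6. Plan of the paper

By (S3), a change of mass acts on $t^\gamma u$ as a translation in $\log t$. We therefore compare two solutions through their *time lag*: the difference between the logarithmic times at which they reach a given level at a given point.

Section 2 collects auxiliary estimates. In Section 3 we show that the lag has a limit distribution. In Section 4 we prove that the lag becomes independent of the level, and then that its variation in space becomes negligible. The isoperimetric inequality then allows it only finitely many values, and the two theorems follow in Section 5.

## 2. Auxiliary estimates

### 2.1. An isoperimetric lemma

By approximation, (1.3) holds for bounded sets of finite perimeter. The next proof is De Giorgi's density argument.

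**Lemma 2.1.** $k_*(M)\le(N/c_1)^N$.

*Proof.* Let $f_j$ be as in (1.8). By the coarea formula, some set $E_j=\{f_j>s\}$, $0<s<1$, has perimeter at most $\varepsilon V(R)/R$ in $B_{KR}$. These sets are disjoint.

For $v\le V(KR)$, the assumptions on $g$ give
$$g(v)\ge \frac{c_1V(KR)}{KR}\Big(\frac v{V(KR)}\Big)^{1-\frac1N}.$$
Put $y(r)=\mu(E_j\cap B_r)/V(KR)$, and apply (1.3) to $E_j\cap B_r$. This yields
$$\frac{c_1}{KR}\,y^{1-\frac1N}\le y'+\frac\varepsilon R\qquad\text{for a.e. }r\in(R,KR).$$
On this interval $y\ge c(K)c_0$, by doubling. So for small $\varepsilon$ the last term is at most $1/K$ times the left side. Integration gives
$$y(KR)^{1/N}\ge(c_1/N)(1-1/K)^2.$$
The $n$ numbers $y(KR)$ have sum at most one. Let $K\to\infty$. ∎

### 2.2. Rescaled solutions

The last condition in (1.4), with $s=V(R)$, implies
$$V(r)r^{-p}\le CV(R)R^{-p},\qquad r<R. \tag{2.1}$$
Decreasing $\varepsilon_0$ if necessary, (1.5) holds for all $0<r<R$. Since $(\rho V)^q=\Psi VR^{-p}$, the function $\rho V$ also grows at least like a power. Summing over dyadic annuli, we obtain
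$$\nu(B_r)\le C\rho(r)V(r)\le C(r/R)^{\varepsilon_0/q}\rho(R)V(R). \tag{2.2}$$

For $u\in\mathcal S$ and large $R$ define
$$w(x,a)=\rho(R)V(R)\,e^{\gamma a}u(x,\Psi(R)e^a),\qquad \nu_R=\frac{\nu}{\rho(R)V(R)},\qquad\mu_R=\frac\mu{V(R)}.$$
When dealing with rescaled functions, $\nabla$ stands for $R\nabla$, also in the definition of $F$. We put $W=w^\ell$ and $\dot w=w_a-\gamma w$. Then $w$ is nondecreasing in $a\in\mathbb R$, its mass is $\int w\,d\nu_R=e^{\gamma a}\|u_0\|$, and
$$\int\dot w\,\zeta\,d\nu_R+\int F(W)\cdot\nabla\zeta\,d\mu_R=0. \tag{2.3}$$

On each ball $B_{KR}$ we have $\mu_R\le C\nu_R$, and both measures are bounded. On each annulus $B_{KR}\setminus B_{rR}$ they are comparable. Here and below, constants are independent of $R$, and $o(1)$ refers to $R\to\infty$ with all other parameters fixed.

**Lemma 2.2.** *Let $I$ be a compact interval. There are $K,C,\varepsilon_1>0$ such that, for large $R$ and all $a\in I$, we have $\operatorname{supp}w(a)\subset B_{KR}$ and*
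$$\int_{\{s_1<W(a)<s_2\}}|\nabla W(a)|^p\,d\mu_R\le C(s_2-s_1),\qquad 0\le s_1<s_2, \tag{2.4}$$
$$\int w(a)^{1+\varepsilon_1}d\nu_R\le C. \tag{2.5}$$
*Moreover*
$$\int_I\!\int|\dot w|\,d\nu_R\,da+\int_I\!\int\frac{|\nabla W|^p}W\,d\mu_R\,da\le C. \tag{2.6}$$

*Proof.* The bound on the support follows from (S1) and (1.5). By (S3), $\int|\dot w|\,d\nu_R\le C$. Testing (2.3) with a truncation of $W$ gives (2.4) for a.e. $a$, and then for every $a$ by lower semicontinuity.

To prove (2.5) we use the original variables. Let $U=u^\ell$ at a time $t\asymp\Psi(R)$, and set
$$r_j=2^{-j}KR,\qquad s_j=\inf\{s\ge0:\mu(U>s)\le V(r_j)\}.$$
Then $s_0=0$. The coarea formula, (1.3), Hölder's inequality and (2.4) give
$$(s_{j+1}-s_j)\,g(V(r_{j+1}))\le C\Big(\frac{s_{j+1}-s_j}{\Psi(R)}\Big)^{\frac1p}V(r_j)^{1-\frac1p}.$$
Using (1.4), and summing with the help of (2.1), we get
$$s_{j+1}\le C(j+1)\Big(\frac{r_j^p}{\Psi(R)V(r_j)}\Big)^{\frac1{p-1}}.$$

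The set $E_j=\{s_j<U\le s_{j+1}\}$ has $\mu(E_j)\le V(r_j)$. By (2.2) and the monotonicity of $\rho$, it has $\nu(E_j)\le C\rho(r_j)V(r_j)$. Therefore
$$\int_{E_j}u\,d\nu\le C(j+1)^{\frac1\ell}\Big(\frac{\Psi(r_j)}{\Psi(R)}\Big)^{\frac1q}\le C(j+1)^{\frac1\ell}2^{-j\varepsilon_0/q}.$$
By doubling, $w\le C^{j+1}$ on $E_j$. This proves (2.5) for small $\varepsilon_1$.

Finally, test (2.3) with $\log(W+\delta)$, $0<\delta<1$, and integrate over $I$. The terms containing no gradient are bounded uniformly in $\delta$, by (2.5) and the bound on the support. Letting $\delta\to0$ gives (2.6). ∎

The next lemma is a version of Moser's logarithmic estimate [21]. It provides a cutoff of small variation which is supported in the positivity set.

**Lemma 2.3.** *Let $K>1$ and $0<\delta<1/2$. There is $a_0>0$ such that, for all large $R$, some $\chi\in W^{1,p}(M)$ with values in $[0,1]$ satisfies*
$$\chi=1\ \text{ on }\{W(0)\ge3\sqrt\delta\},\qquad\chi=0\ \text{ on }\{W(a_0)\le2\delta\},$$
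$$\int_{B_{KR}}|\nabla\chi|\,d\mu_R\le\frac{C(K)}{|\log\delta|}.$$

*Proof.* Test (2.3) with $\eta^p(W+\delta)^{1-p}$, where $\eta$ is a standard cutoff of $B_{KR}$ in $B_{2KR}$. Young's inequality gives
$$c\int\eta^p|\nabla\log(W+\delta)|^p\,d\mu_R\le\int\frac{\eta^pw_a}{(W+\delta)^{p-1}}\,d\nu_R+C(K).$$
Since $q>1$, we have $\int_0^\infty(s^\ell+\delta)^{1-p}ds<\infty$. So the first term on the right has integral at most $C(K,\delta)$ over $a>0$.

For $a_0=a_0(K,\delta)$ large, there is thus $a'\in(0,a_0)$ at which the right side is at most $C(K)+1$. Take
$$\chi=\min\Big\{1,\ \frac2{|\log\delta|}\log_+\frac{W(a')+\delta}{3\delta}\Big\}.\qquad∎$$

### 2.3. A logarithmic estimate for two solutions

Let $u,v\in\mathcal S$ have rescalings $w,z$, and put $Z=z^\ell$. Set
$$\mathcal D(a)=-\int_{\{z>w\}}(\dot z-\dot w)\,d\nu_R=-e^{\gamma a}\frac{d}{da}\Big(e^{-\gamma a}\int(z-w)_+\,d\nu_R\Big).$$
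By (S2), $\|(v(t)-u(t))_+\|$ decreases to a limit. Hence $\mathcal D\ge0$, and $\int_I\mathcal D\,da=o(1)$ for every compact interval $I$.

Test the difference of the two equations with $\zeta\min\{1,(Z-W)_+/\kappa\}$. The term in which the truncation is differentiated is the integral of $\zeta$ against a nonnegative function. The choice $\zeta=1$ shows that the integral of this function tends to $\mathcal D$ as $\kappa\to0$. We obtain the Kato type estimate
$$\Big|\int_{\{z>w\}}(\dot z-\dot w)\zeta\,d\nu_R+\int_{\{z>w\}}(F(Z)-F(W))\cdot\nabla\zeta\,d\mu_R\Big|\le\mathcal D\,\|\zeta\|_\infty. \tag{2.7}$$
In particular, $\underline w=\min\{w,z\}$ satisfies (2.3) up to an error $\mathcal D\|\zeta\|_\infty$.

Write $\underline W=\underline w^\ell$ and $\Xi=|\nabla\underline W|+|\nabla Z|$. Let $Q=\underline W/Z$ where $z>0$, and $Q=1$ elsewhere. For $0<\varepsilon<1/8$ define
$$\beta(s)=\Big(\frac1{1-s+\varepsilon}-\frac1{1/2+\varepsilon}\Big)_+,\qquad S(s)=\frac1\ell\int_s^1\beta(r)\,r^{\frac1\ell-1}dr.$$
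Then $S(1)=0$ and $S(0)\asymp|\log\varepsilon|$. Uniformly in $\varepsilon$,
$$0\le S(0)-S(s)\le C\log\frac1{1-s}. \tag{2.8}$$
We shall also use the function $h_\delta(s)=\min\{1,(s/\delta-1)_+\}$.

**Lemma 2.4.** *Let $[a_1,a_2]\subset I$. Let $\eta\in W^{1,p}_{\rm loc}$ be bounded, with $\eta=1$ if $p<2$. Then*
$$\begin{aligned}&c\int_{a_1}^{a_2}\!\!\int\eta^2\beta(Q)^2Z\,\Xi^{p-2}|\nabla Q|^2\,d\mu_R\,da-\Big[\int\eta^2zS(Q)\,d\nu_R\Big]_{a_1}^{a_2}\\&\qquad\le C\|\eta\|_\infty^2\Big(1+\frac{o(1)}\varepsilon\Big)+C\int_{a_1}^{a_2}\!\!\int Z\,\Xi^{p-2}|\nabla\eta|^2\,d\mu_R\,da,\end{aligned} \tag{2.9}$$
*where $c$ and $C$ do not depend on $\varepsilon$ or $\eta$.*

*Proof.* We have $\underline w=Q^{1/\ell}z$, $z_a\ge0$ and $\beta(s)|s^{1/\ell}-s^{p-1}|\le C$. Hence
$$\partial_a(zS(Q))=z_aS(Q)+\beta(Q)\big(Q^{1/\ell}\dot z-\dot{\underline w}\big)\ge\beta(Q)\big(Q^{p-1}\dot z-\dot{\underline w}\big)-C|\dot z|.$$

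As in the inequality of Díaz and Saá [9], we test the two equations with functions of the quotient. We use $\eta^2\beta(Q)$ for $\underline w$, and $\eta^2Q^{p-1}\beta(Q)$ for $z$. To justify this, first multiply both by $h_\delta(Z)$. The extra terms are bounded by a multiple of $\int_{\{\delta<Z<2\delta\}}\Xi^p/Z$. They vanish as $\delta\to0$, because (2.6) gives
$$\int_I\!\int\Xi^p/Z\,d\mu_R\,da\le C. \tag{2.10}$$

With $J=F(\underline W)-Q^{p-1}F(Z)$, the result is
$$\begin{aligned}\int\eta^2\beta\,(Q^{p-1}\dot z-\dot{\underline w})\,d\nu_R\ge{}&\int\Big(\eta^2\beta'J\cdot\nabla Q+2\eta\beta J\cdot\nabla\eta\\&\qquad-(p-1)\eta^2\beta Q^{p-2}F(Z)\cdot\nabla Q\Big)d\mu_R-\frac{\mathcal D}\varepsilon\|\eta\|_\infty^2.\end{aligned}$$

Only the set $\{Q>1/2\}$ contributes. There $\beta'\ge\beta^2$. Since $\nabla\underline W-Q\nabla Z=Z\nabla Q$, we also have on this set
$$J\cdot\nabla Q\ge cZ\,\Xi^{p-2}|\nabla Q|^2,\qquad|J|\le CZ\,\Xi^{p-2}|\nabla Q|.$$
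Young's inequality absorbs the second and third terms into the first. The cost is $CZ\,\Xi^{p-2}|\nabla\eta|^2+C\eta^2\Xi^p/Z$. Now integrate in $a$, and use (2.6) and (2.10). ∎

## 3. Limit distributions

For $u\in\mathcal S$ and a level $\xi>0$ define
$$T_u(x,\xi)=\inf\{\tau\in\mathbb R:e^{\gamma\tau}u(x,e^\tau)>\xi\}\in(-\infty,\infty],\qquad Y_u=e^{-\gamma T_u}.$$
By (S3),
$$t^\gamma u_\lambda(x,t)>\xi\iff\lambda t^\gamma Y_u(x,\xi)>1. \tag{3.1}$$

Let $\mathfrak m=\nu\otimes d\xi$. To a finite family $u^1,\dots,u^n\in\mathcal S$ we attach the measures
$$\sigma_t(E)=t^{-\gamma}\,\mathfrak m\{t^\gamma(Y_{u^1},\dots,Y_{u^n})\in E\},\qquad E\subset[0,\infty)^n\setminus\{0\}.$$
The construction in the next lemma is borrowed from multivariate extreme value theory [7].

**Lemma 3.1.** *There is a finite measure $\pi$ on the simplex $\{\omega_i\ge0,\ \sum\omega_i=1\}$ with the following property. Let $\sigma$ be the image of $r^{-2}dr\otimes\pi$ under $(r,\omega)\mapsto r\omega$. Then $\sigma_t(E)\to\sigma(E)$ as $t\to\infty$, whenever $E$ is bounded away from the origin and $\sigma(\partial E)=0$.*

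*Proof.* By (3.1), for all $\lambda_i\ge0$,
$$\sigma_t\{y:\max_i\lambda_iy_i>1\}=\|\max_iu^i_{\lambda_i}(t)\|. \tag{3.2}$$
The right side is nonincreasing in $t$. Indeed, the solution which starts from this maximum at a time $t_0$ dominates it afterwards, and conserves mass.

In particular $\sigma_t\{y_i>s\}=\|u^i_0\|/s$. So the measures are tight away from the origin, and their limit points do not charge the hyperplanes $\{y_i=s\}$, $s>0$. By inclusion and exclusion, the values on the sets in (3.2) determine a measure. Hence there is only one limit point $\sigma$.

The identity $\sigma_{st}(E)=s^{-\gamma}\sigma_t(s^{-\gamma}E)$ shows that $\sigma$ is homogeneous of degree $-1$. This gives the stated form. ∎

We call the number of points in $\operatorname{supp}\pi$ the *rank* of the family. At this stage it could be infinite. The measure $\sigma$ of a subfamily is obtained by projection.

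A *lattice polynomial* $P(y)$ is a function built from the functions $\lambda y_i$, $\lambda>0$, by finitely many maxima and minima. Let $P[u]$ be the result of replacing each $\lambda y_i$ by $u^i_\lambda$.

**Lemma 3.2.**

*(i) For every lattice polynomial $P$ and every $\delta>0$ there is $v\in\mathcal S$ with $\limsup_{t\to\infty}\|v(t)-P[u](t)\|\le\delta$.*

*(ii) Let $\omega^1,\dots,\omega^k$ be distinct points of the simplex. As $P$ varies, the vectors $(P(\omega^1),\dots,P(\omega^k))$ cover a neighborhood of $(1,\dots,1)$.*

*Proof.* (i) By induction it suffices to treat the maximum and the minimum of two solutions. The solution which starts from their maximum at time $t_0$ dominates this maximum afterwards. The distance between the two is therefore the decrease of the mass of the maximum after $t_0$, which is small if $t_0$ is large. The minimum is treated in the same way. By (S3), shifting time by $t_0$ has no effect in the limit.

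(ii) Choose smooth functions $\psi_j$ on the simplex with $\psi_j(\omega^i)=\delta_{ij}$. For small $\epsilon_j\in\mathbb R$ the homogeneous function
$$f(y)=|y|_1\Big(1+\sum_j\epsilon_j\psi_j(y/|y|_1)\Big)$$
is nondecreasing in each variable. Hence
$$P(y)=\max_j\ f(\omega^j)\min_{i:\,\omega^j_i>0}\frac{y_i}{\omega^j_i}$$
satisfies $P\le f$ and $P(\omega^j)=f(\omega^j)=1+\epsilon_j$. ∎

We call a pair $u,v\in\mathcal S$ *comparable* if $e^{-\gamma\theta_0}u_0\le v_0\le e^{\gamma\theta_0}u_0$ for some $\theta_0>0$.

**Lemma 3.3.** *If some family has rank at least $k$, then so does some comparable pair.*

*Proof.* Take distinct points $\omega^1,\dots,\omega^k\in\operatorname{supp}\pi$. Choose lattice polynomials $P,P'$ such that $P(\omega^j)=1$ and the numbers $P'(\omega^j)$ are distinct. The image of $\sigma$ under $(P,P')$ corresponds to a measure $\pi'$ on the segment, with at least $k$ points in its support.

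Approximate $P[u]$ and $P'[u]$ within $\delta$ by solutions. Add $\delta$ times the sum of the two data to each datum, so that the pair becomes comparable. Its measure $\pi^\delta$ satisfies
$$\int\max\{\lambda_1\omega_1,\lambda_2\omega_2\}\,d\pi^\delta\longrightarrow\int\max\{\lambda_1P,\lambda_2P'\}\,d\pi\qquad(\delta\to0),$$
by (3.1) and Lemma 3.1. These integrals determine the measure, so $\pi^\delta\to\pi'$ weakly. For small $\delta$ the support of $\pi^\delta$ therefore has at least $k$ points. ∎

For a comparable pair we define the *time lag*
$$\theta(x,\xi)=T_u(x,\xi)-T_v(x,\xi)\qquad\text{on }\{T_u<\infty\}.$$
By (S2) and (S3), $|\theta|\le\theta_0$. Let
$$\mathcal T=\{\gamma^{-1}\log(\omega_2/\omega_1):\omega\in\operatorname{supp}\pi\}.$$
The cardinality of $\mathcal T$ is the rank of the pair. By Lemma 3.1,
$$\liminf_{\tau\to\infty}e^{-\gamma\tau}\,\mathfrak m\{T_u<\tau,\ \theta\in O\}>0 \tag{3.3}$$
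for every open set $O$ which meets $\mathcal T$. For a closed set disjoint from $\mathcal T$, the same quantity tends to zero.

## 4. The time lag

### 4.1. Independence of the level

We first show that, for large times, two solutions no longer overtake each other.

**Lemma 4.1.** *Let $u,v\in\mathcal S$ and $a_1,a_2\in\mathbb R$. Then*
$$\int\min\{(z-w)_+(a_1),\ (w-z)_+(a_2)\}\,d\nu_R=o(1).$$

*Proof.* By symmetry we may assume $a_1<a_2$.

*Case $p\ge2$.* Fix $H>1$, and let $\eta=(\min\{W,H\}-\min\{Z,H\})_+$, evaluated at time $a_2$. By (2.4), $\int|\nabla\eta|^pd\mu_R\le CH$.

On $\{\eta>0\}$ we have $Q(a_2)=1$, and $Z(a)\le H$ for $a\le a_2$. By Hölder's inequality and (2.10), the last term in (2.9) is at most $C(H)$. Thus
$$\limsup_{R\to\infty}\int\eta^2z(a_1)S(Q(a_1))\,d\nu_R\le C(H),$$
independently of $\varepsilon$.

Consider the set
$$\{(z-w)(a_1)>\delta,\quad(w-z)(a_2)>\delta,\quad W(a_2)\le H\}.$$
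There the functions $\eta$, $z(a_1)$ and $1-Q(a_1)$ are bounded below by some $c(\delta,H)>0$. By (2.8), $S(Q(a_1))\ge c|\log\varepsilon|$ on this set when $\varepsilon$ is small. Letting $\varepsilon\to0$, we see that its measure is $o(1)$. Since $\delta$ and $H$ are arbitrary, the claim follows from (2.5).

*Case $p<2$.* Use (2.9) with $\eta=1$ on $[a_2,a_2+1]$, together with (2.10). For large $R$ there is a time $a_*$ in this interval at which
$$\int\beta(Q)^2Z\,\Xi^{p-2}|\nabla Q|^2d\mu_R\le C|\log\varepsilon|,\qquad\int\Xi^p/Z\,d\mu_R\le C.$$
Put $Z_*=Z(a_*)$ and $\varphi=S(Q(a_*))/S(0)$. Hölder's inequality gives
$$\int Z_*^{p-1}|\nabla\varphi|^p\,d\mu_R\le C|\log\varepsilon|^{-p/2}.$$
On $\{\varphi>0\}$ we have $W(a),Z(a)\le Z_*$ for $a\le a_*$. Hence, by (2.6),
$$\int_{a_1}^{a_*}\!\!\int(|F(W)|+|F(Z)|)\,|\nabla\varphi|\,d\mu_R\,da\le C|\log\varepsilon|^{-1/2}.$$

Apply (2.7) with $\zeta=1-\varphi$. Apply it also with $\zeta=\varphi$ and the two solutions interchanged. This is justified by first using $\varphi h_\delta(Z_*)$ in place of $\varphi$. The extra term vanishes as $\delta\to0$ by the same Hölder estimate, since $|\nabla Z_*|^p/Z_*$ is integrable.

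It follows that the two quantities
$$e^{-\gamma a}\int(1-\varphi)(z-w)_+\,d\nu_R,\qquad e^{-\gamma a}\int\varphi\,(w-z)_+\,d\nu_R$$
vary by at most $C|\log\varepsilon|^{-1/2}+o(1)$ on $[a_1,a_*]$. At $a_*$ the second is zero, and the first is at most $C/|\log\varepsilon|$ by (2.8). Since $\min\{A,B\}\le(1-\varphi)A+\varphi B$, we conclude by letting $\varepsilon\to0$. ∎

For the rest of this section, $(u,v)$ is a comparable pair. Let $\bar\theta(x,\tau)$ be the mean of $\theta(x,\xi)$ over $0<\xi<e^{\gamma\tau}u(x,e^\tau)$, and let it be zero if this interval is empty. Rescaling changes the levels linearly and translates $T_u$ and $T_v$ by the same amount. We therefore use the same letter $\theta$ for the lag of $w$ and $z$.

**Lemma 4.2.** *We have*
$$\lim_{\tau\to\infty}e^{-\gamma\tau}\int_{\{T_u<\tau\}}|\theta(x,\xi)-\bar\theta(x,\tau)|\,d\mathfrak m=0.$$

*Proof.* Every large $\tau$ satisfies $\tau\le\log\Psi(R)\le\tau+C$ for some $R$. Also, the mean deviation from the mean is at most twice the mean deviation from any constant. So it suffices to take $\tau=\log\Psi(R)$, that is, to prove
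$$\int\!\!\int_0^{w(x,0)}|\theta-\bar\theta|\,d\xi\,d\nu_R=o(1).$$

By (2.2) and (2.5), the contribution of $B_{rR}$ is uniformly small when $r$ is small. Fix $r$. By (S1) there is $L$ such that $w(x,-L)=0$ outside $B_{rR}$. Let $I=[-L-\theta_0,\theta_0]$, $x\notin B_{rR}$ and $|s|\le\theta_0$.

A level $\xi<w(x,0)$ lies between $w(x,a+s)$ and $z(x,a)$ for all $a$ in a subinterval of $I$ of length $|\theta(x,\xi)-s|$. Keeping track of signs,
$$P_s^\pm(x):=\int_0^{w(x,0)}(\theta-s)_\pm\,d\xi\le\int_I\big(z(a)-w(a+s)\big)_\pm\,da.$$

The function $w(\cdot+s)$ is the rescaling of $u_\lambda$ with $\lambda=e^{\gamma s}$, so Lemma 4.1 applies to it. Write the product of the two integrals on the right as a double integral over $I\times I$. By Lemma 4.1 and dominated convergence, $P_s^+P_s^-\to0$ in $L^1$ on the set where $w(2\theta_0)+z(2\theta_0)\le H$, for each $H$. By (2.5), it follows that $\min\{P_s^+,P_s^-\}\to0$ in $L^1(\nu_R)$ outside $B_{rR}$.

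For $s=\bar\theta$, both $P_s^\pm$ equal $\frac12\int_0^{w(x,0)}|\theta-\bar\theta|\,d\xi$. So if $s$ runs through a finite $\kappa$-net of $[-\theta_0,\theta_0]$, then
$$\frac12\int_0^{w(x,0)}|\theta-\bar\theta|\,d\xi\le\sum_s\min\{P_s^+,P_s^-\}+\kappa\,w(x,0).$$
Integrate, let $R\to\infty$, and then let $\kappa,r\to0$. ∎

### 4.2. Variation in space

Fix $0<r<K$, $\delta>0$ and $a_0>0$. Choose $L$ as in the last proof, and set $I=[-L-\theta_0,a_0+\theta_0]$. Define
$$G=\{x\in B_{KR}\setminus B_{rR}:W(x,a_0)>2\delta\},$$
$$\Gamma_s(x,a)=h_\delta(Z(x,a))-h_\delta(W(x,a+s)),\qquad\Theta(x)=\int_I\Gamma_0(x,a)\,da.$$
By (2.4), $\nabla\Theta$ is bounded in $L^p(\mu_R)$. The next lemma shows that this Sobolev function represents the lag on $G$, and that its variation there is negligible.

**Lemma 4.3.** *We have*
$$\int_G\int_0^{w(x,a_0)}|\theta-\Theta|\,d\xi\,d\nu_R=o(1),\qquad\int_G|\nabla\Theta|\,d\mu_R=o(1). \tag{4.1}$$

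*Proof.* Let $\langle\cdot\rangle$ denote the average in $\xi$ with respect to the probability measure $d\,h_\delta(\xi^\ell)$. For $x\in G$ and $|s|\le\theta_0$, both $z$ and $w(\cdot+s)$ cross all the levels charged by this measure during $I$. Therefore
$$\Theta=\langle\theta\rangle,\qquad\int_I\Gamma_s\,da=\Theta-s,\qquad\int_I|\Gamma_s|\,da\le|\Theta-s|+e, \tag{4.2}$$
where $e=\langle|\theta-\Theta|\rangle$.

Apply Lemma 4.2 at $\tau=\log\Psi(R)+a_0$. It shows that $\Theta-\bar\theta$ and $e$ tend to zero in $L^1(G)$. Together with (2.5), this gives the first statement.

For the second, choose $b<1$ with $b\min\{p,2\}>1$. Let $\kappa$ be small, and put $\kappa_1=\kappa^b$. Split $G\cap\{e\le\kappa\}$ into at most $C/\kappa$ disjoint sets $G_s$, on which $|\Theta-s|\le\kappa$. The rest of $G$ has measure $o(1)$, so it contributes $o(1)$ by Hölder's inequality.

By (4.2), almost everywhere on $G_s$,
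$$\nabla\Theta=\int_I\nabla\Gamma_s\,da,\qquad\int_I|\Gamma_s|\,da\le2\kappa.$$
For $x\in G_s$ we divide the times at which $\nabla\Gamma_s\ne0$ into three classes. We estimate the contribution of each class to $\sum_s\int_{G_s}|\nabla\Theta|^pd\mu_R$, with constants independent of $\kappa$.

*(a) Times with $|\Gamma_s|\ge\kappa_1$.* They have measure at most $2\kappa/\kappa_1$. The integral $\int_I|\nabla\Gamma_s|^pda$ is bounded, for all $s$ at once, by
$$C\int_{I'}\big(|\nabla h_\delta(W)|^p+|\nabla h_\delta(Z)|^p\big)\,da,\qquad I'=I+[-\theta_0,\theta_0].$$
The sets $G_s$ are disjoint. So Hölder's inequality in $a$ and (2.4) bound the contribution by $C(\kappa/\kappa_1)^{p-1}$.

*(b) Times with $|\Gamma_s|<\kappa_1$ at which exactly one of $Z(a)$, $W(a+s)$ lies in $(\delta,2\delta)$.* That value is within $\kappa_1\delta$ of an endpoint of the interval. Enlarging $I$ to $I'$ again and using (2.4), we bound the contribution by $C\kappa_1$.

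*(c) Times with $|\Gamma_s|<\kappa_1$ at which both values lie in $(\delta,2\delta)$.* Here $\delta\nabla\Gamma_s=\nabla Z(a)-\nabla W(a+s)$. This vanishes almost everywhere on the set where the two values coincide.

Consider the set where $Z(a)$ is the larger value; the other one is symmetric. Apply Lemma 2.4 to $w(\cdot+s)$ and $z$, with $\eta=1$ and $\varepsilon=\kappa_1$. On our set $1-Q\le\kappa_1$, so $\beta(Q)\ge1/(4\kappa_1)$. The integral of $\Xi^{p-2}|\nabla Q|^2$ over this set is therefore at most $C\kappa_1^2|\log\kappa_1|+o(1)$.

Now write
$$\nabla\underline W-\nabla Z=Z\nabla Q-(1-Q)\nabla Z.$$
If $p\ge2$, use $Z|\nabla Q|\le\Xi$. If $p<2$, use Hölder's inequality and (2.4). In both cases, for each $s$, the integral of $|\nabla\Gamma_s|^p$ over the points and times of class (c) is at most
$$C\big(\kappa_1^2|\log\kappa_1|\big)^{\min\{1,p/2\}}+o(1).$$

Adding the three contributions, we obtain
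$$\limsup_{R\to\infty}\sum_s\int_{G_s}|\nabla\Theta|^pd\mu_R\le C\Big(\kappa^{(1-b)(p-1)}+\kappa^b+\kappa^{b\min\{p,2\}-1}|\log\kappa|\Big).$$
The right side tends to zero with $\kappa$. This proves (4.1). ∎

## 5. The asymptotic profiles

**Proposition 5.1.** *Every finite family in $\mathcal S$ has rank at most $k_*(M)$.*

*Proof.* By Lemma 3.3 it suffices to consider a comparable pair. Suppose that $\mathcal T$ contains $n$ points. Choose open intervals $O_1,\dots,O_n$ around them, and Lipschitz functions $\phi_j:\mathbb R\to[0,1]$ with disjoint supports, such that $\phi_j=1$ on a neighborhood of $\overline{O_j}$. Fix $K_0$ with $\operatorname{supp}w(0)\subset B_{K_0R}$.

Let $K>K_0$ be arbitrary, and let $r,\delta$ be small. Take $a_0$ and $\chi$ from Lemma 2.3, and then $G$ and $\Theta$ from Subsection 4.2. Let $\eta$ be a standard cutoff which vanishes on $B_{rR}$ and equals one outside $B_{2rR}$. On $B_{KR}$ define
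$$f_j=\phi_j(\Theta)\,\chi\,\eta.$$
Then $f_if_j=0$ for $i\ne j$, and $\chi\eta$ vanishes outside $G$. By Lemma 4.3, Lemma 2.3 and (2.1),
$$\int_{B_{KR}}|\nabla f_j|\,d\mu_R\le o(1)+\frac{C(K)}{|\log\delta|}+Cr^{p-1}. \tag{5.1}$$

It remains to bound the measure of $\{f_j=1\}$ from below. By (3.3), for large $R$ the set
$$\{(x,\xi):\xi<w(x,0),\ \theta(x,\xi)\in O_j\}$$
has $\nu_R\otimes d\xi$ measure at least $4c$. Here $c>0$ is independent of $K$, $r$ and $\delta$.

By (2.2) and (2.5), we can fix $r_0$ such that the points $x\in B_{r_0R}$ account for at most $c$. The points with $W(x,0)<3\sqrt\delta$ account for at most $c$ if $\delta$ is small. If $2r<r_0$, all the remaining points belong to $G$ and satisfy $\chi=\eta=1$. Among them, those with $\phi_j(\Theta)\ne1$ account for $o(1)$, by (4.1). Hence
$$\int_{\{f_j=1\}\cap(B_{K_0R}\setminus B_{r_0R})}w(0)\,d\nu_R\ge c.$$

The measures $\nu_R$ and $\mu_R$ are comparable on this annulus. So (2.5) gives
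$$\mu(\{f_j=1\}\cap B_{K_0R})\ge c_0V(K_0R),$$
with $c_0$ independent of $K$, $r$ and $\delta$. Together with (5.1), this is (1.8) at radius $K_0R$. Thus $n\le k_*(M)$. ∎

*Proof of Theorems 1.1 and 1.2.* Let $k$ be the supremum of the ranks of all finite families in $\mathcal S$. By conservation of mass, $k\ge1$. Proposition 5.1 and Lemma 2.1 give
$$k\le k_*(M)\le(N/c_1)^N.$$
It remains to prove Theorem 1.1 with this $k$. By (S2), it is enough to consider solutions in $\mathcal S$.

*Step 1: the masses.* By Lemma 3.3 there is a comparable pair $(u^*,v^*)$ of rank $k$. Its measure $\sigma$ is the sum of the images of $r^{-2}dr$ under $k$ maps
$$r\mapsto r\,(\lambda_j(u^*),\lambda_j(v^*)).$$
This defines positive numbers $\lambda_j(u^*)$ and $\lambda_j(v^*)$. The $k$ rays are distinct.

Adjoin further solutions $u^1,\dots,u^n$ to the pair. The measure of the enlarged family is carried by at most $k$ rays, and it projects onto $\sigma$. Hence exactly one of its rays lies over each ray of $\sigma$. It is therefore the sum of the images of $r^{-2}dr$ under maps
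$$r\mapsto r\,(\lambda_j(u^*),\lambda_j(v^*),\lambda_j(u^1),\dots,\lambda_j(u^n)). \tag{5.2}$$
This defines $\lambda_j(u^i)\ge0$. By projection, these numbers do not depend on the other adjoined solutions.

Now (3.1) and Lemma 3.1 give (1.7). In the same way, for a lattice polynomial $P$ in two variables and $v\in\mathcal S$,
$$\lim_{t\to\infty}\|v(t)-P[u^*,v^*](t)\|=\sum_j\big|\lambda_j(v)-P(\lambda_j(u^*),\lambda_j(v^*))\big|.$$
The two parts of Lemma 3.2 then show that the closure of the range of $(\lambda_1,\dots,\lambda_k)$ has nonempty interior.

*Step 2: the partition.* Let $\theta$ be the lag of $(u^*,v^*)$, and write $\mathcal T=\{\theta_1,\dots,\theta_k\}$, numbered as the rays above. Let $\iota(x,\xi)$ be the index of the point of $\mathcal T$ nearest to $\theta(x,\xi)$. Let $\iota_\tau(x)$ be the index of the point nearest to $\bar\theta(x,\tau)$. Ties are broken by the smallest index.

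By Lemma 4.2 and the statement following (3.3),
$$\epsilon(\tau):=e^{-\gamma\tau}\,\mathfrak m\{T_{u^*}<\tau,\ \iota\ne\iota_\tau\}\longrightarrow0.$$
Put $\tau_n=\log\Psi(2^n)$. Choose $L_n\to\infty$ so slowly that $e^{\gamma L_n}\epsilon(\tau_n+L_n)\to0$. Define
$$\iota_*(x)=\iota_{\tau_n+L_n}(x)\qquad\text{for }2^{n-1}\le d(x)<2^n,\quad n\ge1,$$
and $\iota_*=1$ on $B_1$. Let $M_j=\{\iota_*=j\}$. We claim that
$$e^{-\gamma\tau}\,\mathfrak m\{T_{u^*}<\tau,\ \iota\ne\iota_*\}\longrightarrow0. \tag{5.3}$$

Given $\tau$, choose $n$ with $|\tau-\tau_n|\le C$. By Lemma 2.2 and (2.2), all but $\delta$ of the mass of $u^*(e^\tau)$ lies in annuli with indices $i$ such that $|i-n|\le C(\delta)$. For these indices $|\tau_i-\tau|$ is bounded, so $\tau_i+L_i\ge\tau$ when $\tau$ is large. Each such annulus then contributes at most
$$e^{\gamma(\tau_i+L_i-\tau)}\epsilon(\tau_i+L_i),$$
which tends to zero. Since $\delta$ is arbitrary, (5.3) follows.

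*Step 3: the profiles.* Define
$$\mathcal U_j=\mathbf 1_{M_j}\,u^*_{1/\lambda_j(u^*)}.$$
Let $u\in\mathcal S$, and put $b_j=\lambda_j(u)/\lambda_j(u^*)$. The sum in (1.6) is $\sum_j\mathbf 1_{M_j}u^*_{b_j}(t)$. By (3.1), the norm in (1.6) is $t^{-\gamma}$ times the $\mathfrak m$-measure of the symmetric difference of the sets
$$\{t^\gamma Y_u>1\}\qquad\text{and}\qquad\{b_{\iota_*}t^\gamma Y_{u^*}>1\}.$$
By (5.3), replacing $\iota_*$ by $\iota$ changes this quantity by an amount which tends to zero.

The index $\iota$ is a function of $Y_{v^*}/Y_{u^*}$. So, after this replacement, the quantity equals $\sigma_t(E)$ for the family $(u^*,v^*,u)$, where
$$E=\{y_3>1\}\ \triangle\ \{b_{\iota(y)}\,y_1>1\}.$$
The set $E$ is bounded away from the origin. Near the $j$-th ray in (5.2) we have $\iota=j$, and on that ray $y_3=b_jy_1$. Hence $\overline E$ meets each ray in at most one point. Lemma 3.1 gives $\sigma_t(E)\to0$, which is (1.6).

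Finally, (5.3) and Lemma 3.1 give $\|\mathcal U_j(t)\|\to1$. Therefore (1.6) implies $\int_{M_j}u(t)\,d\nu\to\lambda_j(u)$, and the proof is complete. ∎
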